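\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\He}{$\mathbf H$}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{A Short Construction of Integral Structures\\ on \He{}-type Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In this note we give a short proof of the theorem of Crandall and Dodziuk
\cite{CD} that an \He{}-type Lie algebra always has an orthonormal basis with
structure constants $0$, $1$ and $-1$. The generators of the associated
Clifford algebra generate a finite group. We take a unit vector fixed by as
many elements of this group as possible, and show that its orbit is
orthonormal up to sign. The theorem follows by passing to the orthogonal
complement.

The proof in \cite{CD} follows the classification of real Clifford modules. It
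uses quaternion and octonion models in low dimensions, graded tensor products
and periodicity modulo $8$. Eberlein \cite{Eb} obtained the weaker conclusion
that the structure constants can be made rational, by means of Lie triple
systems. The work closest to ours is that of Furutani and Markina
\cite{FM1}, who extended the theorem to indefinite scalar products, which we do
not consider. The idea of taking the basis from a single orbit is theirs. They
exhibit systems of commuting involutions case by case in low dimensions, take
the orbit of a common eigenvector, and reach the other dimensions by
periodicity. In \cite{FM2} they develop a general theory of such groups of
involutions, and classify the resulting bases of minimal modules by their
isotropy groups.

Let us fix the notation. Let $U$ and $V$ be real inner product spaces of finite
dimensions $m$ and $n$, and let $z\mapsto J_z$ be a linear map from $U$ to
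$\mathrm{End}(V)$ such that, for $z\in U$ and $v\in V$,
\begin{align}
|J_zv| &= |z|\,|v|, \label{norm}\\
J_z^2v &= -|z|^2v. \label{square}
\end{align}
If $|z|=1$, then $J_z$ is an isometry with inverse $-J_z$. Hence all $J_z$ are
skew-adjoint, and
\[
(z,[v,w])=(J_zv,w)
\]
defines an alternating map $V\times V\to U$. With this bracket, and with $U$
central, $N=U\oplus V$ is an \emph{\He{}-type Lie algebra} \cite{Ka}. For
orthonormal bases $z_1,\ldots,z_m$ of $U$ and $v_1,\ldots,v_n$ of $V$ we have
\begin{equation}\label{struc}
[v_i,v_j]=\sum_k A_{i,j}^k z_k,\qquad A^k_{i,j}=(J_{z_k}v_i,v_j),
\end{equation}
and all other brackets of basis vectors vanish. The result to be proved is the
following.

\begin{theorem}[Crandall--Dodziuk]\label{main}
Let $N=U\oplus V$ be an \He{}-type Lie algebra and let $z_1,\ldots,z_m$ be any
orthonormal basis of $U$. Then $V$ has an orthonormal basis $v_1,\ldots,v_n$
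for which every $A^k_{i,j}$ is $0$, $1$ or $-1$.
\end{theorem}

As in \cite{CD}, we derive it from a statement about modules. A \emph{module
over the Clifford algebra} $C(U)$ is the same thing as a real vector space $V$
with a linear map $z\mapsto J_z$ satisfying (\ref{square}). The reader may take
this as the definition.

\begin{theorem}\label{module}
Let $z_1,\ldots,z_m$ be an orthonormal basis of $U$ and let $V$ be a
finite-dimensional module over $C(U)$.
\begin{enumerate}
\item[\rm(a)] Some inner product on $V$ satisfies {\rm(\ref{norm})}.
\item[\rm(b)] For every such inner product, $V$ has an orthonormal basis which
each $J_{z_k}$ permutes up to sign.
\end{enumerate}
\end{theorem}

By (\ref{struc}), part (b) implies Theorem \ref{main}.

The tools we use are familiar. The finite group goes back at least to Eckmann
\cite{Ec}. Projections $(1+g)/2$, for involutions $g$ in this group, are a
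standard way to build Clifford modules and their bases, cf.\ \cite{AF,Do}. The
fact that $(gv,v)=0$ when $g$ anticommutes with an isometry fixing $v$ is basic
in the theory of stabilizer codes \cite{Go}. The simplification over
\cite{FM1,FM2} comes from choosing the vector first, by an extremal property.
No system of involutions then has to be constructed, counted or diagonalized.
We need no classification, periodicity, table of dimensions or reduction to
irreducible modules, and the argument is the same for all $m$.

\section{Proof of Theorem \ref{module}}
Write $J_k=J_{z_k}$. Applying (\ref{square}) to $z_k$ and to $z_k+z_l$ gives
$J_k^2=-1$ and $J_kJ_l=-J_lJ_k$ for $k\neq l$. Thus reordering or inverting the
factors in a product of the $J_k$ changes at most its sign. It follows that
\[
G=\{\pm J_{k_1}\cdots J_{k_r}\mid r\geq 0,\ k_1<\cdots<k_r\}
\]
is a finite group of operators on $V$, containing $-1$, in which
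\begin{equation}\label{signs}
g^{-1}=\pm g,\qquad h^{-1}gh=\pm g\qquad\text{for all } g,h\in G.
\end{equation}

To prove (a), average any inner product over $G$. Each $J_k$ becomes an
isometry with inverse $-J_k$, and so is skew-adjoint. By linearity every $J_z$
is skew-adjoint, whence $|J_zv|^2=-(J_z^2v,v)=|z|^2|v|^2$.

Now fix any inner product satisfying (\ref{norm}), so that $G$ consists of
isometries. We may assume that $V\neq 0$.

\begin{lemma}\label{orbit}
Among the unit vectors of $V$, let $v$ be one that is fixed by the largest
number of elements of $G$. Then for each $g\in G$ either $gv\perp v$ or
$gv=\pm v$.
\end{lemma}

\begin{proof}
Suppose that $(gv,v)\neq0$ and $gv\neq -v$. Let $h$ be any element of $G$ that
fixes $v$. Since $g$ and $h$ are isometries,
\[
(g^{-1}v,v)=(gv,v)=(h^{-1}ghv,v).
\]
This number is not zero, so both signs in (\ref{signs}) are $+$. That is,
$g^2=1$ and $gh=hg$. Hence the nonzero vector $v+gv$ is fixed by $g$ and by
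every $h$ that fixes $v$. By the choice of $v$, it cannot be fixed by more
elements than $v$ is. Therefore $g$ fixes $v$.
\end{proof}

Take $v$ as in the lemma. Since $(gv,hv)=(h^{-1}gv,v)$ for $g,h\in G$, any two
vectors of the orbit $Gv$ are orthogonal, equal or opposite. Choosing one vector
from each opposite pair gives an orthonormal basis of $W=\mathrm{span}\,Gv$
which $G$ permutes up to sign. As $G$ consists of isometries, $W^\perp$ is
$G$-invariant. It is thus a module of smaller dimension satisfying
(\ref{norm}), and by induction on the dimension it has a basis as in (b). The
union of the two bases is the required basis of $V$. This proves Theorem
\ref{module}, and with it Theorem \ref{main}. \qed

\section{Examples and applications}
We close with an example, a procedure for finding the basis, and the
application to lattices. None of these is needed for the proof.

The choice of $v$ matters already for $m=3$. Let $V=\mathbb H\oplus\mathbb H$
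be the space of pairs of quaternions, and let $J_1,J_2,J_3$ be the left
multiplications by $(i,-i)$, $(j,-j)$, $(k,-k)$. Then $\omega=J_1J_2J_3$ sends
$(a,b)$ to $(-a,b)$. For a unit vector $v=(a,b)$, the number
$(\omega v,v)=|b|^2-|a|^2$ can be anything in $[-1,1]$, so a typical orbit is
not orthonormal up to sign. The elements of $G$ other than $\pm1$ and
$\pm\omega$ have square $-1$ and fix no unit vector. Lemma \ref{orbit} therefore
selects the vectors with $a=0$ or $b=0$. The orbits of $(1,0)$ and $(0,1)$ give
the standard bases of the two summands.

In general, the proof of the lemma shows how to find a suitable vector. Start
from any unit vector $v$. As long as some $g\in G$ has $0<|(gv,v)|<1$, replace
$v$ by $(v+gv)/|v+gv|$. Each step strictly enlarges the stabilizer of $v$, and so
at least doubles its order. Since $|G|\leq 2^{m+1}$ and the stabilizer never
contains $-1$, the process stops after at most $m$ steps. The orbit of the last
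vector is orthonormal up to sign.

Finally we recall from \cite{CD} how Theorem \ref{main} yields a cocompact
lattice. The simply connected group with Lie algebra $N$ is $N$ itself with the
product $X\cdot Y=X+Y+\frac12[X,Y]$, the inverse of $X$ being $-X$. Let $U_\Z$
and $V_\Z$ be the integer spans of the bases in Theorem \ref{main}. Then
$[V_\Z,V_\Z]\subset U_\Z$, so
\[
L=\tfrac12U_\Z\oplus V_\Z
\]
is a discrete subgroup. Given $u+v\in N$, choose $w\in V_\Z$ so that the
coordinates of $v+w$ lie in $[0,1]$. Then choose $u'\in\frac12U_\Z$ so that the
coordinates of $u+u'+\frac12[v,w]$ lie in $[0,1]$ as well. The product
$(u+v)\cdot(u'+w)$ belongs to the unit cube, and hence $N/L$ is compact.

\end{document}
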